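\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\calB}{\mathcal B}
\newcommand{\calS}{\mathcal S}
\newcommand{\scE}{\mathscr E}
\newcommand{\tn}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of the nonlinear instability of liquid Lane-Emden stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hao and Miao that liquid Lane-Emden stars in $\bbR^3$ with $\gamma\in[1,\frac43)$ and large central density are nonlinearly unstable. In a volume variable, radial motions obey one scalar wave equation with a linear boundary condition. A single energy inequality, whose growth rate is exactly that of the fastest linear mode, then gives both the existence of the solution up to the escape time and its escape. The argument applies to every star with a radial growing mode.
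\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A self-gravitating liquid which fills a moving domain $\calB(t)\subset\bbR^3$ is governed by the Euler-Poisson system
\begin{equation}\label{EP}
\rho(u_t+u\cdot\nabla u)=-\nabla P-\rho\nabla\psi,\qquad \rho_t+\Div(\rho u)=0\qquad\text{in }\calB(t).
\end{equation}
The unknowns are the velocity $u$, the density $\rho$ and the domain. The pressure and the potential are
\begin{equation}\label{state}
P=\rho^\gamma-1,\qquad \psi(t,x)=-\int_{\calB(t)}\frac{\rho(t,x')}{|x-x'|}\,dx',
\end{equation}
and on the free surface one requires
\begin{equation}\label{BC}
P=0\ \text{ on }\partial\calB(t),\qquad \partial_t+u\cdot\nabla\ \text{ is tangent to }\ \textstyle\bigcup_t\{t\}\times\partial\calB(t).
\end{equation}
The \emph{liquid Lane-Emden star} of central density $\kappa>1$ is the steady state $u=0$, $\rho=\bar\rho(|x|)$ on the ball $\{|x|<R\}$ determined by
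\begin{equation}\label{steady}
(\bar\rho^\gamma)'=-\frac{\bar\rho\,m}{y^2},\qquad m(y)=4\pi\int_0^ys^2\bar\rho(s)\,ds,
\end{equation}
together with $\bar\rho(0)=\kappa$ and $\bar\rho(R)=1$. Its basic properties are classical \cite{Chan,Lam}. One has
\begin{equation}\label{scaling}
\bar\rho(y)=\kappa\,\rho_*(\kappa^{1-\gamma/2}y),
\end{equation}
where $\rho_*$ solves \eqref{steady} with $\rho_*(0)=1$. On the maximal interval $[0,R_*)$ where it is positive, $\rho_*$ is strictly decreasing and is the restriction of a smooth even function. If $R_*<\infty$, then $\rho_*\to0$ at $R_*$.

\subsection{History and background}

For gaseous stars, where $P=\rho^\gamma$, radial linear stability is decided by the position of $\gamma$ relative to $\frac43$, see \cite{Lin}. Jang \cite{Jang08,Jang14} obtained nonlinear instability for $\frac65\le\gamma<\frac43$. Lin and Wu \cite{LW} recently found escape criteria for general gaseous pressure laws, conditional on the existence of a regular solution.

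For liquids, the local Cauchy theory is due to Ginsberg, Lindblad and Luo \cite{GLL}, and the linear stability theory to Lam \cite{Lam}. Radial normal modes, with displacement $e^{\lambda t}y\chi(y)$, solve
\begin{equation}\label{SL}
-\gamma(\bar\rho^\gamma y^4\chi')'+(4-3\gamma)y^3(\bar\rho^\gamma)'\chi=\mu\,y^4\bar\rho\chi,\qquad 3\chi(R)+R\chi'(R)=0,
\end{equation}
with $\mu=-\lambda^2$ and $\chi$ regular at $0$. We denote the least eigenvalue by $-\mu_0$. When $\mu_0>0$, the fastest mode therefore grows at the rate $\sqrt{\mu_0}$. Lam proved that $\mu_0>0$ if $1\le\gamma<\frac43$ and $\kappa$ is large. He later studied nonradial perturbations \cite{LamNR} and counted the growing modes by a turning point principle \cite{LamTP}.

The passage from linear to nonlinear instability was made by Hao and Miao \cite{HM}, and theirs is the only earlier proof known to us; see \cite{HM2} for a relativistic counterpart. They estimate a coupled system of interior and boundary equations on the moving domain, and control gravity by Clifford analysis and the Hilbert transform of the free surface. They conclude with a bootstrap between two norms, of the kind developed in \cite{GS,GHS}. To close it, they compare the top order coefficients with $\mu_0$ as $\kappa\to\infty$, separately in three ranges of $\gamma$.

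\subsection{Statement of the main result}

Write $\rho=\bar\rho+\tilde\rho$, and for $0<\delta<\theta_0$ set
\[
T^\delta=\frac1{\sqrt{\mu_0}}\log\frac{\theta_0}{\delta}.
\]
We prove the main theorem of \cite{HM}, with the same form of initial data, the same escape time and the same norm.

\begin{theorem}\label{main}
Let $1\le\gamma<\frac43$. There is $\kappa_*=\kappa_*(\gamma)$ such that every liquid Lane-Emden star with $\kappa>\kappa_*$ has $\mu_0>0$ and is unstable in the following sense. There are a smooth pair $(u_0,\tilde\rho_0)$ and, for each integer $k\ge2$, constants $\theta_*,c>0$ such that for $0<\delta<\theta_0\le\theta_*$ the data
\[
(u^\delta(0),\tilde\rho^\delta(0))=\delta(u_0,\tilde\rho_0),\qquad \calB(0)=\{|x|<R\},
\]
give rise to a solution of \eqref{EP}--\eqref{BC} on $[0,T^\delta]$, of class $C^k$ up to the free surface, with
\[
\|(u^\delta(T^\delta),\tilde\rho^\delta(T^\delta))\|_{L^2}\ge\tau_0:=c\,\theta_0 .
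\]
In particular $\tau_0>0$ does not depend on $\delta$.
\end{theorem}

\begin{remark}
We take $\tilde\rho_0=0$ and prove the lower bound for the velocity alone. It is therefore immaterial whether $\rho$ and $\bar\rho$ are compared at the same point or at the same fluid particle.
\end{remark}

\begin{remark}
The hypotheses on $\gamma$ and $\kappa$ serve only to ensure $\mu_0>0$. The conclusion holds for every star with a radial growing mode (Proposition \ref{p:escape}), and so for all the linearly unstable stars identified in \cite{LamTP}.
\end{remark}

\subsection{Main ideas for the proof}

The theorem asks for one family of escaping solutions, so we look for radial ones. We neither need nor reprove the estimates without symmetry in \cite{HM}. Two observations then do the work.

The first is the choice of unknown. We write the radius of the particle labelled $y$ as $y(1+3w)^{1/3}$. The Jacobian of the flow is then exactly $1+3w+yw_y$. Hence $P=0$ becomes a \emph{linear} Robin condition, which commutes with $\partial_t$, and the system becomes one equation $(1+a)w_{tt}+Lw=f$ on a fixed ball of $\bbR^5$. Here $L$ is the operator of \eqref{SL}, and $a,f$ are local and contain only first derivatives of $w$.

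The second is the choice of energy. Let $\lambda=\sqrt{\mu_0}$. Since $L\ge-\lambda^2$, the quantity
\[
E=\|v_t\|^2+\langle(L+2\lambda^2)v,v\rangle
\]
is coercive, and along solutions of $v_{tt}+Lv=0$ it obeys
\[
E'=4\lambda^2\langle v,v_t\rangle\le2\lambda(\|v_t\|^2+\lambda^2\|v\|^2)\le2\lambda E .
\]
The same holds for every time derivative of $v$. Thus the high order norm itself grows at most at the rate $\lambda$, and no linear error terms remain to be compared with $\mu_0$. This allows us to run the Picard iteration on all of $[0,T^\delta]$ at once. The escape is then read off from a scalar ODE.

Several ingredients are borrowed. The enclosed volume is a classical variable in spherical gas dynamics, and the five-dimensional reading of \eqref{SL} is used in \cite{Lam,HM}. Commuting only with $\partial_t$ and recovering space derivatives by ellipticity is the method of \cite{DH}; a version of it appears in \cite{HM}. Bounding the linear flow through the variational characterization of $\mu_0$ follows \cite{HG,Jang14}, and the comparison of $\delta e^{\lambda t}$ with $\delta^2e^{2\lambda t}$ goes back to \cite{GS}. Shatah and Zeng \cite{SZ} use energies adapted to an exponential rate, inside an iteration, to construct unstable manifolds of quasilinear equations. None of their results is needed here. Beyond the properties of $\rho_*$ listed above, we use only textbook tools, chiefly the Sobolev embedding and elliptic theory on a ball.

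\subsection{Outline of the paper}

Section \ref{s:eq} derives the scalar equation and Section \ref{s:energy} proves the energy inequality. Section \ref{s:apriori} constructs the solution on $[0,T^\delta]$. Section \ref{s:inst} proves the escape. For completeness it ends with a proof of Lam's result $\mu_0>0$ which treats all $\gamma\in[1,\frac43)$ together.

\section{A quasilinear equation for radial motions}\label{s:eq}

Let $\Omega=\{z\in\bbR^5:|z|<R\}$. We identify functions of $y\in[0,R]$ with radial functions on $\overline\Omega$ through $y=|z|$, so that $\Delta=\partial_y^2+\frac4y\partial_y$. \emph{All functions on $\Omega$ below are radial.} The functions $\bar\rho$ and
\[
g:=\frac m{y^3}=4\pi\int_0^1s^2\bar\rho(sy)\,ds
\]
are smooth and even in $y$, hence smooth on $\overline\Omega$. Put $Dw:=3w+z\cdot\nabla w=3w+yw_y$ and
\begin{equation}\label{L}
Lw:=-\gamma\bar\rho^{\gamma-1}\Delta w+g(\gamma Dw-4w)=-\frac\gamma{\bar\rho}\Div(\bar\rho^\gamma\nabla w)-(4-3\gamma)gw .
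\end{equation}
The two expressions agree because $(\bar\rho^\gamma)'=-y\bar\rho g$. For the same reason \eqref{SL} reads $L\chi=\mu\chi$, $D\chi|_{\partial\Omega}=0$. Finally set
\[
a[w]:=\frac{(1+Dw)^{\gamma+1}}{(1+3w)^{4/3}}-1,\qquad
f[w]:=\frac{2(1+a[w])w_t^2}{1+3w}-g\big(a[w]-(\gamma+1)Dw+4w\big).
\]
These are smooth functions of $(z,w,Dw,w_t)$ for $|w|,|Dw|\le\frac14$. The linear part of $a[w]$ is $(\gamma+1)Dw-4w$. Hence, at $(w,Dw,w_t)=0$, the function $a$ vanishes and $f$ vanishes to second order.

\begin{lemma}[\textbf{Wave equation for the volume variable}]\label{l:reduction}
Let $w\in C^{k+1}([0,T]\times\overline\Omega)$ satisfy $|w|,|Dw|\le\frac14$ and
\begin{equation}\label{wave}
(1+a[w])w_{tt}+Lw=f[w]\quad\text{in }\Omega,\qquad Dw=0\quad\text{on }\partial\Omega.
\end{equation}
For $x\in\bbR^3$ with $|x|\le R$ define
\[
X(t,x)=(1+3w(t,|x|))^{1/3}x,\qquad u\circ X=X_t,\qquad\rho\circ X=\frac{\bar\rho}{1+Dw}.
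\]
Then $(u,\rho)$ is a $C^k$ solution of \eqref{EP}--\eqref{BC} on $\calB(t)=X(t,\{|x|<R\})$, and
\begin{equation}\label{velocity}
\|w_t(t)\|_{L^2(\Omega)}\le C\|u(t)\|_{L^2(\calB(t))}
\end{equation}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Restricting $w$ to a three-dimensional subspace shows that $X\in C^{k+1}$. Let $\eta=y(1+3w)^{1/3}$. The Jacobian of $X$ is
\[
J=\frac{\eta^2\eta_y}{y^2}=\frac{(\eta^3)_y}{3y^2}=1+Dw>0,
\]
so $X(t,\cdot)$ is a diffeomorphism onto a ball. The continuity equation holds because $J\,(\rho\circ X)$ does not depend on $t$. The boundary moves with the fluid by construction. On it $J=1$, so $\rho=1$ and $P=0$.

The mass inside the radius $\eta(t,y)$ is $m(y)$. By Newton's theorem the momentum equation is therefore
\begin{equation}\label{momentum}
\eta_{tt}+\frac{\eta^2}{\bar\rho y^2}\,\partial_y(\bar\rho^\gamma J^{-\gamma})+\frac m{\eta^2}=0 .
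\end{equation}
From $\eta_t=y(1+3w)^{-2/3}w_t$ and $J_y=y\Delta w$ we get
\[
\frac{\eta^2\eta_{tt}}{y^3}=w_{tt}-\frac{2w_t^2}{1+3w},\qquad
\frac{\partial_y(\bar\rho^\gamma J^{-\gamma})}{\bar\rho y}=-\frac{gJ+\gamma\bar\rho^{\gamma-1}\Delta w}{J^{\gamma+1}} .
\]
Multiplied by $(1+a[w])\eta^2/y^3$, equation \eqref{momentum} thus becomes
\[
(1+a[w])\Big(w_{tt}-\frac{2w_t^2}{1+3w}\Big)-\gamma\bar\rho^{\gamma-1}\Delta w+g\,(a[w]-Dw)=0,
\]
which is \eqref{wave}. This proves the momentum equation away from the center, and at the center by continuity. Lastly, \eqref{velocity} follows from
\[
\int_{\calB(t)}|u|^2dx=4\pi\int_0^RJ(1+3w)^{-4/3}w_t^2\,y^4dy.\qedhere
\]
\end{proof}

\section{Energy inequality and the linear problem}\label{s:energy}

Let $\langle v,v'\rangle=\int_\Omega\bar\rho\,vv'\,dz$, with norm $\|\cdot\|$, and let
\[
Q(v,v')=\int_\Omega\big(\gamma\bar\rho^\gamma\nabla v\cdot\nabla v'-(4-3\gamma)g\bar\rho\,vv'\big)dz+\frac{3\gamma}R\int_{\partial\Omega}vv'\,dS,\qquad Q(v)=Q(v,v).
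\]
By \eqref{L}, $\langle Lv,v'\rangle=Q(v,v')$ whenever $Dv=0$ on $\partial\Omega$. Since $\bar\rho\ge1$, the operator $L$ is uniformly elliptic with smooth coefficients. We use two standard facts about its Robin problem \cite[Chapter 5]{Taylor}. They restrict to radial functions by averaging over rotations.

First, let $s\ge0$ be an integer. If $v\in H^1$, $F\in H^s$ and $Q(v,\cdot)=\langle F,\cdot\rangle$ on $H^1$, then $v\in H^{s+2}$, $Lv=F$, $Dv|_{\partial\Omega}=0$ and
\begin{equation}\label{elliptic}
\|v\|_{H^{s+2}}\le C_s(\|Lv\|_{H^s}+\|v\|).
\end{equation}
Second, there is an orthonormal basis of smooth eigenfunctions, whose span is dense in $H^1$, and the least eigenvalue $-\mu_0$ is the minimum of $Q(v)/\|v\|^2$ on $H^1$.

\emph{From here through Proposition \ref{p:escape} we assume $\mu_0>0$ and write $\lambda=\sqrt{\mu_0}$.} Fix an eigenfunction $\chi$ and, by density, a function $\phi$ with
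\begin{equation}\label{phi}
L\chi=-\lambda^2\chi,\qquad\|\chi\|=1,\qquad\phi\in C_c^\infty(\Omega),\qquad\langle\phi,\chi\rangle=1 .
\end{equation}
Constants $C$ may depend on the star, on $\phi$ and on $k$, but not on $\delta$, $\theta_0$ or $t$.

For given smooth functions $a,f$ on $[0,T]\times\overline\Omega$ with $|a|\le\frac12$, consider the linear problem
\begin{equation}\label{linear}
(1+a)v_{tt}+Lv=f\quad\text{in }\Omega,\qquad Dv=0\quad\text{on }\partial\Omega,
\end{equation}
and the energy
\[
E[v]:=\langle(1+a)v_t,v_t\rangle+Q(v)+2\lambda^2\|v\|^2 .
\]
We have $Q(v)\ge-\lambda^2\|v\|^2$ and $Q(v)\ge\|\nabla v\|_{L^2}^2-C\|v\|^2$. Hence $E[v]$ is comparable to $\|v_t\|^2+\|v\|_{H^1}^2$.

\begin{lemma}[\textbf{Energy inequality}]\label{l:energy}
Every smooth solution of \eqref{linear} satisfies
\[
\frac d{dt}E[v]\le\big(2\lambda+C\|a\|_{L^\infty}+C\|a_t\|_{L^\infty}\big)E[v]+C\|f\|\,E[v]^{1/2}.
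\]
\end{lemma}

\begin{proof}
Pairing \eqref{linear} with $2v_t$ gives
\[
\frac d{dt}E[v]=2\langle f,v_t\rangle+\langle a_tv_t,v_t\rangle+4\lambda^2\langle v,v_t\rangle .
\]
Since $Q(v)+\lambda^2\|v\|^2\ge0$, the last term satisfies
\[
4\lambda^2\langle v,v_t\rangle\le2\lambda\big(\|v_t\|^2+\lambda^2\|v\|^2\big)\le2\lambda\big(E[v]-\langle av_t,v_t\rangle\big).\qedhere
\]
\end{proof}

Neither $L$ nor $D$ depends on $t$. So $v_j:=\partial_t^jv$ solves \eqref{linear} with $f$ replaced by
\begin{equation}\label{fj}
f_j:=\partial_t^jf-\sum_{i=1}^j\binom ji(\partial_t^{i-1}a_t)(\partial_t^{j-i}v_{tt}).
\end{equation}

Let $\calS$ be the space of smooth functions $v$ on $[0,T]\times\overline\Omega$ such that $\partial_t^jv(0)$ is supported in $\supp\phi$ for every $j\ge0$. In this class all compatibility conditions hold trivially. The next lemma is thus a case of the classical linear theory \cite{Ikawa}; we recall the argument.

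\begin{lemma}\label{l:linear}
If $f\in\calS$, then \eqref{linear} has a solution $v\in\calS$ with $(v,v_t)(0)=(0,\delta\phi)$.
\end{lemma}

\begin{proof}
The equation and the data determine all $\partial_t^jv(0)$ recursively, and these are supported in $\supp\phi$. Borel's lemma gives a smooth function with these time derivatives which vanishes near $\partial\Omega$. After subtracting it, we may assume that the data are zero and that $f$ vanishes to infinite order at $t=0$.

Let $v^N$ be the Galerkin approximation in the span of the first $N$ eigenfunctions. It solves a linear ODE, so it is smooth on $[0,T]$ and vanishes to infinite order at $t=0$. The proof of Lemma \ref{l:energy} only pairs the equation with $v_t$, so it applies to each $\partial_t^jv^N$. The source \eqref{fj} is affine in the time derivatives of $v^N$ of order at most $j+1$. Gronwall's inequality and induction on $j$ therefore bound $\partial_t^jv^N$ in $L^\infty(0,T;H^1)$, uniformly in $N$. A weak limit $v\in C^\infty([0,T];H^1)$ solves \eqref{linear} weakly and vanishes to infinite order at $t=0$. Repeated application of \eqref{elliptic} to $Lv=f-(1+a)v_{tt}$ and its time derivatives shows that $v$ is smooth.
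\end{proof}

\section{A priori estimate and existence up to the escape time}\label{s:apriori}

The aim of this section is the following statement.

\begin{proposition}\label{p:exist}
Let $k\ge2$. There is $\theta_1>0$ such that, for $0<\delta<\theta_0\le\theta_1$, problem \eqref{wave} has a solution $w\in C^{k+1}([0,T^\delta]\times\overline\Omega)$ with $(w,w_t)(0)=(0,\delta\phi)$, $|w|,|Dw|\le\frac14$ and
\begin{equation}\label{bound}
|\partial_{t,z}^\alpha w(t,z)|\le C\delta e^{\lambda t}\qquad\text{for }|\alpha|\le k+1 .
\end{equation}
\end{proposition}

Put $l=k+5\ge7$ and $T=T^\delta$. At each fixed time define
\[
\tn v_s:=\sum_{j=0}^s\|\partial_t^jv\|_{H^{s-j}(\Omega)} .
\]
Since $H^3(\Omega)\subset L^\infty(\Omega)$, this norm bounds pointwise all space-time derivatives of order at most $s-3$. If $s\ge5$, then in a product of derivatives of total order at most $s$, all factors but one have order at most $\lfloor s/2\rfloor\le s-3$. In particular
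\begin{equation}\label{product}
\|\partial_{t,z}^\alpha v\;\partial_{t,z}^\beta v'\|\le C\tn v_s\tn{v'}_s\qquad(|\alpha|+|\beta|\le s,\quad 5\le s\le l).
\end{equation}
By the same observation and the chain rule, there is $\epsilon_0>0$ such that $\tn w_l\le\epsilon_0$ implies $|w|,|Dw|\le\frac14$, $|a[w]|\le\frac12$ and
\begin{equation}\label{nonlinear}
\tn{a[w]}_{l-1}\le C\tn w_l,\qquad\tn{f[w]}_{l-1}\le C\tn w_l^2 .
\end{equation}
If moreover $w\in\calS$, then $f[w]\in\calS$, because $f$ is local and $f[0]=0$. For such $w$, let $\Phi(w)\in\calS$ be the solution given by Lemma \ref{l:linear} with $a=a[w]$ and $f=f[w]$.

\begin{lemma}[\textbf{A priori estimate}]\label{l:apriori}
There is $K\ge\max(1,\epsilon_0^{-1})$ such that the following holds for $0<\delta<\theta_0\le K^{-2}$. If $w\in\calS$ satisfies
\begin{equation}\label{ball}
\tn w_l\le h(t):=K\delta e^{\lambda t}\qquad\text{on }[0,T^\delta],
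\end{equation}
then so does $v=\Phi(w)$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $K$. Since $\delta e^{\lambda t}\le\theta_0\le K^{-2}$, we have
\begin{equation}\label{h}
h\le K^{-1},\qquad h^2\le\delta e^{\lambda t},\qquad\int_0^th\,ds\le\lambda^{-1}.
\end{equation}
Let $\scE=\sum_{j=0}^{l-1}E[v_j]$. Then $\scE^{1/2}$ is comparable to $\|v_l\|+\sum_{j<l}\|v_j\|_{H^1}$.

\smallskip\noindent\textbf{Step 1: Space derivatives and initial energy.}
Put $F=f-av_{tt}$, so that
\begin{equation}\label{recursion}
v_{j+2}+Lv_j=\partial_t^jF,\qquad Dv_j|_{\partial\Omega}=0\qquad(0\le j\le l-2).
\end{equation}
By \eqref{elliptic},
\[
\|v_j\|_{H^{l-j}}\le C\big(\|v_{j+2}\|_{H^{l-j-2}}+\tn F_{l-2}+\|v_j\|\big).
\]
Using this for $j=l-2,\dots,0$ in turn gives $\tn v_l\le C(\scE^{1/2}+\tn F_{l-2})$. Reading \eqref{recursion} instead as a formula for $v_{j+2}$, for $j=0,\dots,l-2$ in turn, gives $\tn v_l\le C(\delta+\tn F_{l-2})$ at $t=0$. By \eqref{product} and \eqref{nonlinear},
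\[
\tn F_{l-2}\le Ch^2+Ch\tn v_l .
\]
For large $K$ the last term is absorbed in both inequalities. As $h(0)^2\le\delta$, we obtain
\begin{equation}\label{step1}
\tn v_l\le C(\scE^{1/2}+h^2),\qquad\scE(0)^{1/2}\le C\delta .
\end{equation}

\smallskip\noindent\textbf{Step 2: Growth of the energy.}
For $j\le l-1$, each product in \eqref{fj} carries $j-1\le l-2$ derivatives on $a_t$ and $v_{tt}$. So \eqref{product}, \eqref{nonlinear} and \eqref{step1} give
\[
\|f_j\|\le C\tn f_{l-1}+C\tn{a_t}_{l-2}\tn{v_{tt}}_{l-2}\le Ch^2+Ch\scE^{1/2}.
\]
Also $\|a\|_{L^\infty}+\|a_t\|_{L^\infty}\le Ch$. Applying Lemma \ref{l:energy} to each $v_j$ and summing, we find
\[
\scE'\le(2\lambda+Ch)\scE+Ch^2\scE^{1/2}.
\]
By Gronwall's inequality, \eqref{h} and \eqref{step1},
\[
\scE(t)^{1/2}\le Ce^{\lambda t}\Big(\delta+\int_0^te^{-\lambda s}h(s)^2ds\Big)\le C\big(\delta e^{\lambda t}+h(t)^2\big)\le C\delta e^{\lambda t}.
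\]
Now \eqref{step1} and \eqref{h} yield $\tn v_l\le C_*\delta e^{\lambda t}$, with $C_*$ independent of $K$. It remains to take $K\ge C_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exist}]
Fix $K$ as in Lemma \ref{l:apriori} and let $\theta_1=K^{-2}$. Put $w^0=0$ and $w^{n+1}=\Phi(w^n)$. All $w^n$ satisfy \eqref{ball}, so they are bounded in $C^{k+2}([0,T^\delta]\times\overline\Omega)$. For $n\ge1$ the difference $d^n=w^{n+1}-w^n$ has zero data, satisfies the Robin condition, and solves
\[
(1+a[w^n])d^n_{tt}+Ld^n=f[w^n]-f[w^{n-1}]-\big(a[w^n]-a[w^{n-1}]\big)w^n_{tt}.
\]
The right side has $L^2$ norm at most $C\tn{d^{n-1}}_1$. By Lemma \ref{l:energy},
\[
\tn{d^n}_1(t)\le C_\delta\int_0^t\tn{d^{n-1}}_1(s)\,ds,
\]
with $C_\delta$ independent of $n$. Hence $\tn{d^n}_1\le(C_\delta T^\delta)^n/n!$, and $w^n$ converges in $C([0,T^\delta];H^1)$. By the Arzel\`a--Ascoli theorem it converges in $C^{k+1}([0,T^\delta]\times\overline\Omega)$. The limit solves \eqref{wave} with the required data, and inherits the pointwise bounds implied by \eqref{ball}.
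\end{proof}

\section{Nonlinear instability}\label{s:inst}

Theorem \ref{main} is the combination of the two propositions below.

\subsection{The escape}

\begin{proposition}\label{p:escape}
If $\mu_0>0$, the conclusion of Theorem \ref{main} holds with $u_0(x)=\phi(|x|)x$ and $\tilde\rho_0=0$.
\end{proposition}

\begin{proof}
Let $w$ be given by Proposition \ref{p:exist}, and let $(u^\delta,\rho^\delta)$ be the corresponding solution from Lemma \ref{l:reduction}. At $t=0$ we have $X=x$, $u^\delta=\delta u_0$ and $\rho^\delta=\bar\rho$, as required.

Set $A(t)=\langle w(t),\chi\rangle$. Both $w$ and $\chi$ satisfy the Robin condition, so $\langle Lw,\chi\rangle=-\lambda^2A$. By \eqref{wave} and \eqref{phi},
\[
A''-\lambda^2A=r:=\langle f[w]-a[w]w_{tt},\chi\rangle,\qquad A(0)=0,\quad A'(0)=\delta,
\]
and $|r(t)|\le C\delta^2e^{2\lambda t}$ by \eqref{bound}. Therefore
\[
A'(t)=\delta\cosh\lambda t+\int_0^t\cosh\big(\lambda(t-s)\big)\,r(s)\,ds\ge\tfrac12\delta e^{\lambda t}-C_1\delta^2e^{2\lambda t}.
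\]
Let $\theta_*=\min(\theta_1,\frac1{4C_1})$. Since $\delta e^{\lambda T^\delta}=\theta_0\le\theta_*$, we conclude from \eqref{velocity} that
\[
\tfrac14\theta_0\le A'(T^\delta)\le\|w_t(T^\delta)\|\le C\|u^\delta(T^\delta)\|_{L^2(\calB(T^\delta))}.\qedhere
\]
\end{proof}

\subsection{The growing mode}

The remaining statement is due to Lam \cite{Lam}, and a reader who takes it from there may stop here. We prove it in Milne's homology variables \cite{Chan}. Our test function is a truncation of the mode generated by the scaling \eqref{scaling}, which is called the marginal mode in \cite{LamTP}. The radius at which we truncate is known in astrophysics as the stability threshold of a sphere confined in a box, see \cite{Chav1,Chav2}.

\begin{proposition}\label{p:mode}
For $1\le\gamma<\frac43$ there is $\kappa_*$ such that $\mu_0>0$ whenever $\kappa>\kappa_*$.
\end{proposition}

\begin{proof}
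Continue $\bar\rho$ by \eqref{scaling} to its maximal interval of positivity, and let a dot denote $y\frac d{dy}$. By \eqref{steady}, the positive functions
\[
U=\frac{\dot m}m=\frac{4\pi\bar\rho}g,\qquad V=-\frac{\dot{\bar\rho}}{\bar\rho}=\frac{y^2g}{\gamma\bar\rho^{\gamma-1}}
\]
tend to $3$ and $0$ as $y\to0$, and solve
\begin{equation}\label{Milne}
\dot U=U(3-U-V),\qquad\dot V=V\big(U-1+(\gamma-1)V\big).
\end{equation}
The only rest point with $U,V>0$ is given by $V_*=\frac2{2-\gamma}\in[2,3)$ and $U_*=3-V_*\in(0,1]$.

\smallskip\noindent\textbf{Step 1: $U$ reaches $U_*$.}
Suppose that $p:=U-U_*$ stays positive. Then the interval is unbounded, since at a finite endpoint $\bar\rho$ and $U$ would tend to $0$. With $W=U+V-3$, the system \eqref{Milne} gives
\begin{equation}\label{W}
\dot U=-UW,\quad\dot V=V\big((2-\gamma)p+(\gamma-1)W\big),\quad\dot W=(2-\gamma)Vp+\big((\gamma-1)V-U\big)W .
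\end{equation}
The function $m\bar\rho^{\gamma-1}W$ vanishes at $y=0$, and its dot derivative is $(2-\gamma)m\bar\rho^{\gamma-1}Vp>0$. Hence $W>0$, so $U$ decreases and $V$ increases. As $\log U$ is bounded below, $\int_1^\infty W\frac{dy}y<\infty$, and so $V$ is bounded. Thus $(U,V)$ converges to a rest point, which must be $(U_*,V_*)$. In particular $W\to0$ and $W-p=V-V_*<0$. Inserting $p>W$ in \eqref{W} gives $\dot W\ge(V-U)W$, which is positive for large $y$ because $V_*>U_*$. This contradicts $0<W\to0$.

Let $y_0$ be the first point where $U=U_*$. By \eqref{scaling}, $U$ is a fixed function of $\kappa^{1-\gamma/2}y$. So $\bar\rho(y_0)=\kappa/\kappa_*$ for some $\kappa_*>1$ which depends only on $\gamma$. If $\kappa>\kappa_*$, then $y_0<R$.

\smallskip\noindent\textbf{Step 2: A test function.}
The function $\xi=1-U_*/U$ is smooth on $\overline\Omega$, positive for $y<y_0$, and zero at $y_0$. From \eqref{Milne},
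\[
D\xi=V_*-U_*\frac VU,\qquad y^2\Delta\xi=y\,\partial_y(D\xi)=-U_*\frac VU\,(2U-4+\gamma V).
\]
Hence, by \eqref{L},
\[
\frac{y^2L\xi}{\gamma\bar\rho^{\gamma-1}}=-y^2\Delta\xi+V(\gamma D\xi-4\xi)=V(2U_*+\gamma V_*-4)=0 .
\]
Let $\xi_0\in H^1(\Omega)$ equal $\xi$ for $y\le y_0$ and $0$ for $y\ge y_0$. Integration by parts on $\{y<y_0\}$ gives $Q(\xi_0)=0$. If $\mu_0\le0$, then $Q\ge0$, so $\xi_0$ minimizes $Q$ and is a smooth solution of the ODE $L\xi_0=0$. It vanishes on $(y_0,R)$, and therefore identically. This is a contradiction, so $\mu_0>0$.
\end{proof}

\end{document}
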